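# Exact size laws for low-energy excitations of the random-field Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive exact results for the low-energy excitations of the Gaussian random-field Ising model, in every dimension and at every disorder strength, including the critical one. The three usual types of excitation are explicit reweightings of one measure. The mean droplet volume is bounded above and below in terms of the magnetization, and the lower bound is a converse of the Schwartz–Soffer inequality. Together with a sum rule over length scales, it shows that critical droplets cannot both be compact and follow the radius law $R^{-\theta}$. We also bound the width of the overlap distribution from both sides. For weak disorder in $d\ge3$, we prove that this distribution converges to two peaks.

## 1 Introduction

The random-field Ising model (RFIM) [1] orders at weak disorder in three or more dimensions [2, 3]. Its transition is believed to be governed by a zero-temperature fixed point. Excitations above the ground state (GS) are therefore a natural test of droplet theory [4].

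Zumsande and Hartmann [5] generated such excitations numerically by three methods, at and around the critical disorder $h_c\approx2.27J$ of the cubic lattice. They found the methods to be equivalent and the clusters to be compact with a fractal surface. The probability of a radius of order $R$ decayed as $R^{-\theta}$, where $\theta\approx1.49$ is the energy exponent of Ref. [6]. They also expected the overlap with a perturbed GS to concentrate at one value for every disorder strength.

The radius law was later tested in higher dimensions [7]. Monthus and Garel [8] supported it, with compact droplets, by scaling arguments and by numerics on a hierarchical model, and argued that equilibrium avalanches obey it too. The functional renormalization group instead gives avalanches the dimension $d-\beta/\nu$ in low dimensions [9]. None of these statements is a theorem, and in $d=3$ the alternatives differ by about $0.01$ in an exponent. The rigorous results we know of concern correlation functions [10, 11], thermal overlaps [12], or droplets in spin glasses [13].

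We work on the torus $\Lambda=(\mathbb Z/L\mathbb Z)^d$, $L\ge3$, with $N=L^d$ spins and
$$H(s)=-J\sum_{\langle xy\rangle}s_xs_y-\sum_xh_xs_x .$$
The fields $\mathbf h=(h_x)$ are independent centered Gaussians with variance $h^2$ and density $\varrho$. Let $m$ be the GS magnetization per spin, and put
$$M^2=\mathbb E\,m^2,\qquad K=\varrho(0)/\varrho(2dJ)=e^{2d^2J^2/h^2}.$$

Our main results concern the volume $V$ and radius $R$ of the droplet created by reversing one spin. For all $d$, $h$ and $L$,
$$\frac{\pi}{\pi+2}\sqrt N\,M^2\le\mathbb E V\le K\sqrt{\pi/2}\,\sqrt N\,M, \tag{1}$$
$$\sum_{k\ge0}\Big(2^{-kd/2}\,\mathbb E[V;R\le2^k]\Big)^2\le C_dK^2. \tag{2}$$
With the measured value of $\beta/\nu$, Eq. (1) confines the exponent of $\mathbb EV$ in $d=3$ to an interval of length $0.014$. Equation (2) shows that compact droplets need a tail exponent strictly above $d/2$, whereas (1) gives $\theta\le d/2$. We also prove the equivalence of the three methods in a precise form, and disprove the single-peak expectation.

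Section 2 sets up the tools. Section 3 treats the overlap, the shapes and the sizes in turn, and the last two parts do not depend on the first. Section 4 summarizes and states what remains open.

## 2 Methods

The GS $s=s(\mathbf h)$ is almost surely unique. As in Ref. [5], we excite it in three ways.

- **Type I.** A uniformly chosen spin $x$ is held opposite to its GS value, and the other spins are reoptimized. The flipped set is called $D_x$.
- **Type II.** The fields are changed to $h_x'=\lambda h_x+\delta\xi_x$, with $0\le\lambda\le1$ and $\delta>0$. The $\xi_x$ are independent, and either standard Gaussian or uniform on $[-1,1]$. Ref. [5] uses $\lambda=1$ and uniform noise. We call the choice of Gaussian noise with $\delta=h\sqrt{1-\lambda^2}$ *variance-preserving*.
- **Type III.** The fields are changed to $h_x'=h_x-\epsilon s_x$.

Primes refer to the perturbed system, and $q=N^{-1}\sum_xs_xs_x'$ is the overlap. A set $D$ has volume $V=|D|$ and surface $A=|\partial D|$, where $\partial D$ is the set of bonds leaving $D$. Its radius is given by $2R^2=V^{-2}\sum_{x,y\in D}|x-y|^2$, with the Euclidean distance on the torus. Constants $c,C$ depend only on $d$ unless stated otherwise.

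The energy is submodular:
$$H(s\vee s')+H(s\wedge s')\le H(s)+H(s'). \tag{3}$$
As is well known, ground states therefore increase with the fields and with the boundary spins. The function $F=-\min H$ is Lipschitz, and $\partial F/\partial h_x=s_x$ almost everywhere.

For a cube $B$ of side at most $L/2$, let $s^{\pm,B}$ be the GS with all spins outside $B$ fixed to $\pm1$. Let $F_B^\pm$ be minus its energy, counting only terms that involve $B$. As $B$ grows to $\mathbb Z^d$, these states converge monotonically to states $s^\pm$. The mean magnetization $m_\ell$ of $s^{+,B}$ in a cube of side $\ell$ tends to $m^*=\mathbb Es_0^+$.

Our main tool is the geometry of field space. The fields for which a given configuration is a GS form a convex polyhedron. We call an $(N-1)$-dimensional intersection of two such polyhedra a *wall*, and label it by the set $D$ on which the two configurations differ. If $W_D$ is the union of the walls with label $D$, define
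$$\mu(D)=|D|^{-1/2}\int_{W_D}\prod_y\varrho(h_y)\,dS,\qquad g(x,y)=\sum_{D\ni x,y}\mu(D).$$

Fix $x$. Let $H_\pm$ be the minimum of $H+h_xs_x$ subject to $s_x=\pm1$, and put $t_x=(H_+-H_-)/2$. Then $s_x=\operatorname{sign}(h_x-t_x)$, and $D_x$ is the set on which the two constrained minimizers differ. Neither $t_x$ nor $D_x$ depends on $h_x$. Reversing one spin changes the bond energy by at most $4dJ$, so $|t_x|\le2dJ$.

**Lemma 1.** *Almost surely, $D_x$ is connected and the GS is constant on it. For every $D\ni x$,*
$$\mu(D)=\mathbb E[\varrho(t_x);D_x=D]. \tag{4}$$
*Moreover,*
$$\mathbb E[s_yh_x]=2h^2g(x,y),\qquad K^{-1}\,\mathbb P(y\in D_x)\le\frac{g(x,y)}{\varrho(0)}\le\mathbb P(y\in D_x). \tag{5}$$

*Proof.* At a generic point of a wall there are exactly two ground states, because no three vertices of a cube are collinear. If they were not ordered, (3) would make their maximum a third one. If $D$ were disconnected, the flip energies of its components would be nonnegative with sum zero, which again gives a third one.

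Up to null sets, the walls whose label contains $x$ form the graph $h_x=t_x$, and the label there is $D_x$. The unit normal of $W_D$ is $1_D/\sqrt{|D|}$, so $dS=\sqrt{|D|}\prod_{y\ne x}dh_y$. This proves (4). Summing over $D\ni y$ gives the bounds in (5).

Finally, condition on all fields except $h_x$. If $y\notin D_x$, then $s_y$ does not depend on $h_x$. Otherwise $s_y=\operatorname{sign}(h_x-t_x)$, and $\int u\operatorname{sign}(u-t)\varrho(u)\,du=2h^2\varrho(t)$. ∎

## 3 Results

### 3.1 Overlap with the perturbed ground state

We first relate the standard deviation $\delta q$ of the type II overlap to the magnetization.

**Theorem 1.** *For all $d$, $h$ and $L$, one has $\delta q\le M+M'$. For variance-preserving noise,*
$$(1-\lambda)M^2\le\delta q\le2M .$$

*Proof.* The upper bound uses Newman's argument for associated variables [14]. Both $m+m'+q$ and $m+m'-q$ increase with every $s_x$ and $s_x'$, and hence with the independent variables $h_y,\xi_y$. By the Harris inequality their covariance is nonnegative. Thus $\operatorname{Var}q\le\operatorname{Var}(m+m')\le(M+M')^2$.

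For the lower bound, write $\mathbf h=\sqrt\lambda\,z+\sqrt{1-\lambda}\,w$ and $\mathbf h'=\sqrt\lambda\,z+\sqrt{1-\lambda}\,w'$, where $z,w,w'$ are independent copies of $\mathbf h$. Given $z$, the states $s$ and $s'$ are independent, with a common mean $a$ and covariance matrix $\Gamma$. Hence
$$\operatorname{Var}(q|z)=N^{-2}\big(\operatorname{tr}\Gamma^2+2a^T\Gamma a\big)\ge\Big(N^{-2}\sum_{x,y}\Gamma_{xy}\Big)^2=\operatorname{Var}(m|z)^2 .$$
The Hermite expansion gives $\operatorname{Var}\mathbb E[m|z]\le\lambda M^2$, so $\mathbb E\operatorname{Var}(m|z)\ge(1-\lambda)M^2$. Jensen's inequality completes the proof. ∎

For variance-preserving noise, the overlap therefore concentrates if and only if $M\to0$. If $M\sim L^{-\beta/\nu}$ at $h_c$, the width decays no faster than $L^{-2\beta/\nu}$. The exponents of Ref. [15] give $\beta/\nu\approx0.014$, for which this power falls by only 6% between $L=10$ and $L=100$. This is consistent with the nearly constant critical width seen in Ref. [5].

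At weak disorder we can find the whole limiting distribution, for every version of type II.

**Theorem 2.** *Let $d\ge3$. There is $h_0(d)>0$ such that, if $h+\delta\le h_0J$, then as $L\to\infty$*
$$P(q)\Rightarrow(1-p)\,\delta(q-q_+)+p\,\delta(q-q_-),\qquad0<p<1,$$
*where $q_\pm=\mathbb E[s_0^+(\mathbf h)s_0^\pm(\mathbf h')]$ and $q_-<0<q_+$. For variance-preserving noise,*
$$\cos\pi p=\frac{\int_0^\lambda[q_+(t)-q_-(t)]\,dt}{\int_0^1[q_+(t)-q_-(t)]\,dt}, \tag{6}$$
*where $q_\pm(t)$ are the values at $\lambda=t$. For the protocol of Ref. [5], $p\to\pi^{-1}\arctan\big(\delta/(\sqrt3\,h)\big)$ as $h/J\to0$ at fixed $\delta/h$.*

Put $\sigma=h+\delta$. Each $h_x$ and each $h_x'$ is an odd $\sigma$-Lipschitz function of two standard Gaussians. Gaussian concentration and the Poincaré inequality $\operatorname{Var}\Psi\le\sigma^2\mathbb E|\nabla\Psi|^2$ therefore hold for both fields. So do the next lemma and Steps 1–3 below.

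The lemma adapts to the torus the field-reversal argument of Ding and Zhuang [16], with the coarse-graining of Fisher, Fröhlich and Spencer [17]. Call a set *large* if it has more than $L/10$ sites. Let $\mathbf h^S$ be $\mathbf h$ with the signs reversed on $S$.

**Lemma 2.** *Let $d\ge3$, $L\ge L_0(d)$, and let $\Phi$ be 1-Lipschitz in each field. With probability at least $1-e^{-L^c}$,*
$$X_S:=\Phi(\mathbf h^S)-\Phi(\mathbf h)\le C_0\sigma|\partial S|$$
*for every large connected $S$ with connected complement and $|S|\le N/2$. Here $C_0$ depends only on $d$.*

*Proof.* Given the fields outside $S\triangle S'$, the difference $X_S-X_{S'}$ is an odd, $2|S\triangle S'|^{1/2}$-Lipschitz function of the remaining fields. Hence
$$\mathbb P(X_S-X_{S'}\ge t)\le\exp\big(-t^2/(8\sigma^2|S\triangle S'|)\big). \tag{7}$$
Fix $n=|\partial S|$. The isoperimetric inequality gives $|S|\le Cn^{d/(d-1)}$, so $cL^{2/3}\le n\le dN$.

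Link two bonds of $\partial S$ if they share a plaquette. We claim that $\partial S$ has at most $d+1$ linked pieces. Each piece meets every plaquette in an even number of bonds. Suppose there were $d+2$ pieces or more. Among $d+1$ of them, some nonempty union would also meet each of $d$ fixed coordinate loops evenly. This union would be the boundary of a set and a proper part of $\partial S$. That is impossible, since $S$ and its complement are connected.

Let $k_*$ be the largest integer with $2^{k_*}\le n^{1/d}/10$. For $0\le k\le k_*$, fix a product partition of $\Lambda$ into blocks with sides in $[2^k,2^{k+1})$. Let $S_k$ be the union of the blocks more than half of whose sites lie in $S$. In particular $S_0=S$.

In a box $Q$ with sides at most $2^{k+2}$, the quantity $\min(|Q\cap S|,|Q\setminus S|)$ is at most $C2^k$ times the number of bonds of $\partial S$ in $Q$. Applied to single blocks, this gives $|S\triangle S_k|\le C2^kn$. Applied to unions of two blocks, it shows that at most
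$$\nu_k=\lceil Cn2^{-k(d-1)}\rceil\ge n^{1/d}$$
adjacent pairs have exactly one block in $S_k$. These pairs determine $S_k$ up to complement.

To count the possible $S_k$, mark a bond of $\partial S$ in each such pair, and list the marks along depth-first tours of the pieces. The list is specified by at most $d+1$ starting points and tour lengths, $O(1)$ choices per mark, and a vector of displacements in $\mathbb Z^{d\nu_k}$ with $\ell^1$ norm at most $Cn$. There are at most $[C(1+n/\nu_k)]^{d\nu_k}$ such vectors. Since $\log N\le\nu_k$ for large $L$, there are at most $e^{C(k+1)\nu_k}$ sets $S_k$.

For $k<k_*$, apply (7) to all possible pairs $(S_k,S_{k+1})$ with
$$t=C_1\sigma n\sqrt{k+1}\,2^{-k(d-2)/2}.$$
For $C_1$ large, the union bound gives a failure probability of at most $e^{-(k+1)n^{1/d}}$.

For the last step, $|S_{k_*}|\le2|S|$ gives $\mathbb P(X_{S_{k_*}}\ge\sigma n)\le e^{-c\sqrt n}$, against at most $e^{Cn^{1/d}\log n}$ choices. Because $d\ge3$, the thresholds add up to at most $C_0\sigma n$. Summing the failure probabilities over $k$ and $n$ proves the lemma. ∎

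*Proof of Theorem 2.* Take $h_0\le1/C_0$. Let $\mathcal G$ be the event that Lemma 2 holds for $F$ and for all $F_B^\pm$ with $B$ of side $\lfloor L/2\rfloor$. Then $\mathbb P(\mathcal G)\to1$.

*Step 1: no large domain walls.* If all bonds of $\partial S$ are unsatisfied, reversing spins and fields on $S$ lowers the energy by $2J|\partial S|$. On $\mathcal G$ this has two consequences.

- The torus GS cannot have both a large plus cluster and a large minus cluster. Otherwise remove the plus cluster, and take the component that contains the minus cluster. This component or its complement violates Lemma 2.
- The state $s^{+,B}$ has no large minus cluster. Otherwise that cluster, with its holes filled, violates Lemma 2. The same holds with the signs exchanged.

Let $\Omega^+$ be the set of configurations with no large minus cluster, and let $\Omega^-=-\Omega^+$. Let $\tau^\pm$ minimize $H$ on $\Omega^\pm$, and put $\Delta=H(\tau^-)-H(\tau^+)$. Then $\Delta$ is odd and Lipschitz, with gradient $\tau^+-\tau^-$. On $\mathcal G$, the GS is $\tau^+$ if $\Delta>0$ and $\tau^-$ if $\Delta<0$.

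*Step 2: the states $\tau^\pm$ are nearly local.* Let $e(U)$ be the energy, relative to the all-plus state, of the configuration with minus set $U$. Call $U$ *favourable* if $e(U)<e(U')$ for all $U'\subsetneq U$. Components of a favourable set are favourable. By (3),
$$U\text{ favourable and }U\not\subset W\quad\Longrightarrow\quad e(U\cup W)<e(W). \tag{8}$$
Hence the minus set $U_B$ of $s^{+,B}$ is the largest favourable subset of $B$. The minus set $T$ of $\tau^+$ is also favourable.

Fix $\ell$ and a cube $Q\ni x$ of side $\ell$. Let $B$ be the cube of side $\lfloor L/2\rfloor$ centered at $x$, with $L$ large. The components of $T$ that meet or touch $Q$ lie in $B$, and therefore in $U_B$. So does $U_Q$. On $\mathcal G$, it follows that $T\cup U_Q$ has no large component. Then (8) forces $U_Q\subset T$. We have shown that
$$s_x^{+,B}\le\tau_x^+\le s_x^{+,Q}\quad\text{on }\mathcal G .$$
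Tile all but $o(N)$ sites by cubes $Q(x)$ of side $\ell$. Since $\mathbb Es_x^{+,B}\ge m^*$,
$$N^{-1}\sum_x\mathbb E\big|\tau_x^\pm-s_x^{\pm,Q(x)}\big|\le m_\ell-m^*+o(1). \tag{9}$$

*Step 3: $m^*\to1$ as $\sigma/J\to0$.* Let $B_j=[-j,j]^d$, and apply Step 1 with $L=4j+2$. For large $j$, outside an event of probability $e^{-j^c}$, a minus cluster of $s^{+,B_j}$ at the origin lies in $B_{j-1}$. It is favourable, so $s_0^{+,B_j}=s_0^{+,B_{j-1}}$. These error probabilities are summable, uniformly in $\sigma\le h_0J$. For fixed $j$, the state $s^{+,B_j}$ is all plus with probability tending to one as $\sigma/J\to0$. This proves the claim. Reduce $h_0$ so that $m^*>1/2$ for both fields. Then $q_-<0<q_+$.

*Step 4: Gaussian selection of the phase.* By the Poincaré inequality and (9),
$$N^{-1}\,\mathbb E\Big(\Delta-\sum_Q(F_Q^+-F_Q^-)\Big)^2\le8\sigma^2(m_\ell-m^*)+o(1).$$
The summands are centered, independent and identically distributed. Let $L\to\infty$ and then $\ell\to\infty$. The central limit theorem shows that $N^{-1/2}(\Delta,\Delta',\sum h_x,\sum\xi_x)$ converges, along with its covariances, to a centered Gaussian vector $(Z,Z',X,Y)$.

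Independence gives $\mathbb EZY=0$. Integration by parts gives
$$\mathbb EZX=2h^2m^*>0,\qquad\mathbb EZ'Y=\delta\,\mathbb E\big[\omega(\xi_0)\big(s_0^+(\mathbf h')-s_0^-(\mathbf h')\big)\big]>0,$$
where $\omega=1$ for Gaussian noise and $\omega(\xi)=(1-\xi^2)/2$ for uniform noise. So $(Z,Z')$ is nondegenerate. If $\kappa$ is its correlation coefficient, then $p:=\mathbb P(ZZ'<0)=\pi^{-1}\arccos\kappa$ lies in $(0,1)$.

By (9) and the law of large numbers, the overlap of $\tau^\pm(\mathbf h)$ with $\tau^\pm(\mathbf h')$ tends in probability to $q_+$ for equal signs and to $q_-$ for opposite signs. This proves the limit law.

For variance-preserving noise, Gaussian interpolation gives $\mathbb E\Delta\Delta'=h^2\int_0^\lambda\mathbb E[\nabla\Delta(\mathbf h)\cdot\nabla\Delta(\mathbf h_t)]\,dt$, where $\mathbf h_t$ has correlation $t$ with $\mathbf h$. The integrand is $2N[q_+(t)-q_-(t)]+o(N)$, which yields (6).

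Finally, the Poincaré inequality gives $N^{-1}\mathbb E(\Delta-2\sum h_x)^2\le8\sigma^2(1-m^*)+o(1)$, and likewise for $\Delta'$. By Step 3, $\kappa$ tends to the correlation of $h_x$ and $h_x'$ as $h/J\to0$. For the protocol of Ref. [5], this is $h/\sqrt{h^2+\delta^2/3}$. ∎

The second peak comes from a global reversal, not from replica symmetry breaking. Gaussian fluctuations of energy differences between phases go back to Aizenman and Wehr [18]. Their role in selecting the phase is known in mean-field models [19] and for fields of size $N^{-1/2}$ [20].

Theorem 2 is not claimed at $h=2.0J$, where Ref. [5] reports one peak. At the ratio $\delta/h=0.05$ used there, the weak-disorder formula gives a weight of only $p\approx0.009$.

### 3.2 Shapes of the clusters

We now compare the three methods with each other and with equilibrium avalanches. Put $\alpha_V=\mathbb E|\xi_1+\dots+\xi_V|$, which lies between $c\sqrt V$ and $\sqrt V$. Let $p_0=\mathbb P(|h_x|>2dJ)$. An unconstrained spin with such a field is *frozen*: it follows its field whatever its neighbours do.

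**Theorem 3.** *Fix $d,h,L$ and a set $D$ of $V\ge1$ sites. For a weak perturbation, the probability that exactly $D$ flips is*
$$\begin{array}{ll}\delta\,\alpha_V\,\mu(D)+o(\delta)&\text{for type II with }\lambda=1,\\ 2\epsilon\,V\mu(D)+o(\epsilon)&\text{for type III},\\ \eta\,V\mu(D)+o(\eta)&\text{for an added uniform field }\eta>0.\end{array}$$
*Conditioned on a nonempty flip, type III excitations and avalanches thus have the same limiting law $\Pi(D)\propto V\mu(D)$. Reweighting the type I samples by $\varrho(t_x)$ gives exactly $\Pi$. The type I law and the limiting type II law satisfy*
$$K^{-1}\Pi\le P_{\rm I}\le K\,\Pi,\qquad c\,V^{-1/2}\Pi\le P_{\rm II}\le C\,V^{-1/2}\Pi,$$
*where $c,C$ depend only on $d$ and $h/J$.*

*Proof.* Each perturbation has the form $\mathbf h\to\mathbf h+tv$, with $v=\xi$, $-s$ or $1$. All energy ties lie on finitely many hyperplanes, and the segment from $\mathbf h$ to $\mathbf h+tv$ meets two of them with probability $o(t)$. So only single wall crossings contribute to first order.

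On the side of $W_D$ where $D$ is plus, the points carried across form a layer of thickness $t(-\sum_Dv_x)_+/\sqrt V$. On the other side the thickness is $t(\sum_Dv_x)_+/\sqrt V$. Integrating the density over these layers, and using dominated convergence, gives the three formulas.

By (4), a uniformly chosen center satisfies $\mathbb E[\varrho(t_x);D_x=D]=V\mu(D)/N$. The weight $\varrho(t_x)$ varies by at most a factor $K$, which gives the claims for type I.

Finally, $P_{\rm II}=(\alpha_V/V)\,\Pi/\mathbb E_\Pi[\alpha_V/V]$. The denominator lies between $\alpha_1\Pi(V=1)$ and $\alpha_1$. If all neighbours of $x$ are frozen, then $D_x=\{x\}$, so $\Pi(V=1)\ge p_0^{2d}/K$. ∎

At a given volume, types II and III therefore have identical shape statistics in this limit, and type I agrees with them up to the factor $K$. This proves the equivalence observed in Ref. [5], and the agreement of droplets and avalanches expected in Ref. [8]. The size distribution of type II is different, because it carries the extra factor $V^{-1/2}$.

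Two elementary bounds restrict the common shape. The role of frozen spins was already stressed in Ref. [6], and the counting in (a) is that of Kunz and Souillard [21].

**Proposition 4.** *(a) With $c_0=p_0/(4\ln(2/p_0))$, type I droplets satisfy*
$$\mathbb P(V=n,\ A\le c_0n)\le(1-p_0)^{-1}e^{-p_0n/4}.$$
*(b) If a cube $B$ consists of $j^d$ cubes of side $\ell$, with $j\ge2$, then for $t>0$*
$$\mathbb P\big(|D_x\cap B|\ge(m_\ell+j^{-d}+t)|B|\big)\le e^{-2t^2j^d}.$$

*Proof.* (a) In site percolation with density $1-p_0/2$, the probabilities of the possible clusters of $x$ sum to at most one. So at most $(1-p_0/2)^{-n}(2/p_0)^{c_0n}$ connected sets containing $x$ have $V=n$ and $A\le c_0n$. Each equals $D_x$ with probability at most $(1-p_0)^{n-1}$, since $D_x\setminus\{x\}$ contains no frozen spin. Now use $(1-p_0)/(1-p_0/2)\le e^{-p_0/2}$.

(b) In a small cube $Q\not\ni x$, both constrained ground states lie between $s^{-,Q}$ and $s^{+,Q}$. The fractions of sites where these two extreme states differ are independent for disjoint cubes, lie in $[0,1]$, and have mean $m_\ell$. Hoeffding's inequality gives the claim. ∎

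Apart from exponentially rare exceptions, the surface $A$, which includes holes, is thus proportional to $V$. The fit $A\sim V^{0.78}$ of Ref. [5] can describe only an intermediate range. This range may be long, since $p_0\approx0.008$ at $h_c$.

If $m^*=0$, as at a continuous transition, part (b) shows that a droplet filling a fixed fraction of a cube is exponentially unlikely in the volume of that cube.

### 3.3 Distribution of cluster sizes

All probabilities now refer to type I. Theorem 3 transfers them to the other types.

**Theorem 5.** *For all $d,h,L$ and $x$, one has $\sum_y\mathbb P(y\in D_x)^2\le K^2$. Moreover, the sum rule (2) holds.*

*Proof.* For a unit vector $w$, Eq. (5) and the symmetry of $g$ give
$$2h^2\sum_yw_yg(x,y)=\mathbb E[s_x\,w\cdot\mathbf h]\le\mathbb E|w\cdot\mathbf h|=2h^2\varrho(0).$$
Hence $\sum_yg(x,y)^2\le\varrho(0)^2$, and (5) gives the first claim.

If a set has $R\le r$, Markov's inequality shows that at least half of its $V^2$ ordered pairs are within distance $2r$. By (4) and translation invariance,
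$$\mathbb E[V;R\le r]\le\frac{K}{N\varrho(0)}\sum_{D:R\le r}V^2\mu(D)\le\frac{2K}{\varrho(0)}\sum_{|y|\le2r}g(0,y).$$
Let $\gamma_j$ be the $\ell^2$ norm of $g(0,\cdot)/\varrho(0)$ on the shell $2^j<|y|\le2^{j+1}$, using $|y|\le2$ for $j=0$. Then $\sum_j\gamma_j^2\le1$. By the Cauchy–Schwarz inequality,
$$2^{-kd/2}\,\mathbb E[V;R\le2^k]\le CK\sum_{j\le k}2^{-(k-j)d/2}\gamma_j .$$
Young's convolution inequality now gives (2). ∎

Square-summability of the connected correlation function is known [10, 12]. Lemma 1 is what turns it into a statement about droplets.

The next theorem supplies a bound in the opposite direction, on every scale. For a set $B$ of $n$ sites, let $m_B$ be the average GS spin in $B$, and put
$$v_B=\mathbb E\operatorname{Var}(m_B\mid h_y,\ y\notin B),\qquad V_B=n^{-1}\sum_{x\in B}\mathbb E|D_x\cap B| .$$

**Theorem 6.** *For all $d,h,L$ and $B$,*
$$\frac{\pi}{\pi+2}\sqrt n\,v_B\le V_B\le K\sqrt{\pi/2}\,\sqrt{n\,v_B}.$$
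*The case $B=\Lambda$ is Eq. (1).*

*Proof.* For $x\in B$ write $h_x=h(\zeta/\sqrt n+w_x)$. Here $\zeta$ is a standard Gaussian, and $w$ is an independent standard Gaussian vector in the hyperplane $\sum_Bw_x=0$. Put $u=\mathbb E[\zeta m_B]$. By (5),
$$u=2hn^{-3/2}\sum_{x,y\in B}g(x,y),\qquad K^{-1}V_B\le\sqrt{\pi n/2}\;u\le V_B .$$
It therefore suffices to prove
$$u^2\le v_B\le\big(\sqrt{\pi/2}+\sqrt{2/\pi}\big)\,u. \tag{10}$$
The left inequality is the Cauchy–Schwarz argument of Schwartz and Soffer [10].

For the right inequality, condition throughout on the fields outside $B$. Given $w$, monotonicity implies $s_y=\operatorname{sign}(\zeta-\zeta_y)$ for each $y\in B$, with a threshold $\zeta_y(w)$. Therefore
$$a_y:=\mathbb E[\zeta s_y|w]=\sqrt{2/\pi}\;e^{-\zeta_y^2/2},$$
and $n^{-1}\sum_ya_y$ has overall mean $u$. We bound the two terms of
$$\operatorname{Var}m_B=\mathbb E\operatorname{Var}(m_B|w)+\operatorname{Var}f,\qquad f(w)=\mathbb E[m_B|w].$$

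Comparing a square with its inscribed disc gives $\mathbb P(|\zeta|\le t)^2\ge1-e^{-t^2/2}$. So $\operatorname{Var}(s_y|w)\le e^{-\zeta_y^2/2}$, and by convexity
$$\operatorname{Var}(m_B|w)\le\sqrt{\pi/2}\;n^{-1}\sum_ya_y .$$

For the second term we use that the spins form a gradient. Since $\partial_\zeta F=h\sqrt n\,m_B$, integration by parts gives $f=\mathbb E[\zeta F|w]/(h\sqrt n)$. Thus $\nabla f$ is the projection of the vector $(a_y/\sqrt n)_{y\in B}$ onto the hyperplane. The Gaussian Poincaré inequality yields
$$\operatorname{Var}f\le\mathbb E\,n^{-1}\sum_ya_y^2\le\sqrt{2/\pi}\;\mathbb E\,n^{-1}\sum_ya_y .$$
Adding the two terms and averaging over the outside fields proves (10). ∎

We draw four consequences.

**A converse Schwartz–Soffer inequality.** The connected and disconnected susceptibilities are $\chi=2\sum_yg(0,y)$ and $\chi_{\rm dis}=NM^2$. For $B=\Lambda$, Eq. (10) gives
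$$h^2\chi^2\le\chi_{\rm dis}\le2.06\,h\sqrt N\,\chi. \tag{11}$$
The exponent $\theta=2-\bar\eta+\eta$ is defined by $\chi_{\rm dis}/\chi=L^{\theta+o(1)}$, and scaling theory identifies it with the domain-wall exponent. Whenever it exists, (11) proves $\theta\le d/2$. This bound is part of the scaling theory [6, 22], but we know of no earlier proof.

**Tail bounds without scaling assumptions.** Equation (2) gives $\mathbb E[V;R\le r]\le CKr^{d/2}$ for $r\ge1$. Choose $r$ so that the right side equals $0.3\sqrt NM^2$, that is, $r=cK^{-2/d}LM^{4/d}$. Since $V\le N$, Eq. (1) then gives the first of the bounds
$$\mathbb P(R>r)\ge0.3\,M^2/\sqrt N\quad(\text{if }r\ge1),\qquad\mathbb P(V\ge n)\le K\sqrt{\pi N/2}\;M/n .$$
The second follows from (1) and Markov's inequality. In $d=3$, the single input $M=L^{-0.014+o(1)}$ thus implies $\mathbb P(R>L^{0.98})\ge L^{-1.53}$ for large $L$.

**Compact droplets do not follow $R^{-\theta}$.** Suppose that, for some fixed $\kappa>0$,
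$$\mathbb P\big(2^{k-1}<R\le2^k,\ V\ge\kappa2^{kd_f}\big)\ge\kappa2^{-k\theta_D}$$
for a number of values of $k$ that tends to infinity with $L$. Each such $k$ contributes at least $\kappa^4\,4^{k(d_f-\theta_D-d/2)}$ to (2). Therefore
$$\theta_D>d_f-d/2 .$$
For compact droplets this reads $\theta_D>d/2\ge\theta$. The combination $d_f=d$, $\theta_D=\theta$ proposed in Refs. [5, 8] is thus impossible as an asymptotic law. A finite-size cutoff on the droplets does not help, however slowly it grows with $L$.

**The corrected exponent.** Suppose now that $M=L^{-b+o(1)}$, with $b=\beta/\nu$. Suppose also that the power laws extend up to the system size, in the sense that $\mathbb EV=L^{d_f-\theta_D+o(1)}$. By (5), $\chi$ and $\mathbb EV$ have the same exponent. Together with (1), this gives
$$d_f-\frac d2+b\le\theta_D\le d_f-\frac d2+2b,\qquad\theta_D=\theta+2b-(d-d_f). \tag{12}$$
For the value $d_f=d-b$ predicted in Ref. [9], one gets $\theta_D=\theta+b$ and $d/2\le\theta_D\le d/2+b$. With $b\approx0.014$, this places $\theta_D$ between $1.500$ and $1.514$ in three dimensions. The exponent $1.49$ used in Ref. [5] is therefore a very good approximation. By Theorem 3, the corresponding exponent for type II is $\theta_D+d_f/2\approx3.0$.

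## 4 Summary

Single-spin droplets, weak random perturbations, $\epsilon$-coupling and equilibrium avalanches all sample one measure, with weights that are known exactly. The mean droplet volume lies between constant multiples of $\sqrt NM^2$ and $\sqrt NM$, and the width of the overlap obeys the analogous bounds $M^2$ and $M$ for variance-preserving noise. These results hold at $h_c$ without scaling assumptions. With the sum rule (2), they exclude compact droplets with radius law $R^{-\theta}$. At weak disorder in $d\ge3$, the overlap distribution has exactly two peaks.

Several questions remain open. We have not proved that the critical exponents exist or that the transition is continuous, so (12) is conditional on the stated power laws. Theorem 3 takes the perturbation to zero before $L\to\infty$, and Theorem 2 covers only weak disorder. Our upper bounds also do not exclude very thin infinite droplets, of dimension at most $d/2$. Excluding them would show that critical droplets remain finite in the thermodynamic limit.
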